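\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\thin}{\theta_{\mathrm{in}}}
\newcommand{\Diss}{\mathcal D}
\DeclareMathOperator{\dist}{dist}

\title[Anomalous dissipation via two test functions]
{Anomalous dissipation via two test functions with an autonomous planar velocity field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short deterministic proof of the theorem of Johansson and Sorella that an autonomous, divergence-free, H\"older continuous velocity field on $\T^2$ can dissipate a passive scalar anomalously. The stream function is built by iterating an explicit map of the square. The lower bound on the dissipation comes from testing the equation against two time-independent functions. A single velocity field works for all H\"older exponents $\alpha<1$.
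\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $u$ be a bounded, divergence-free, time-independent velocity field on $\T^2=\R^2/\Z^2$. A passive scalar with diffusivity $\kappa>0$ evolves according to
\begin{equation}\label{eq:AD}\tag{ADV-DIFF}
\begin{cases}
\partial_t\theta_\kappa+u\cdot\nabla\theta_\kappa=\kappa\Delta\theta_\kappa,\\
\theta_\kappa(0,\cdot)=\thin,
\end{cases}
\end{equation}
and its energy obeys the balance
\begin{equation}\label{eq:E}\tag{E}
\|\theta_\kappa(t)\|_{L^2}^2+2\kappa\int_0^t\|\nabla\theta_\kappa(s)\|_{L^2}^2\,ds=\|\thin\|_{L^2}^2 .
\end{equation}
The dissipation is called \emph{anomalous} if the second term does not vanish as $\kappa\to0$. Johansson and Sorella \cite[Theorem 1.1]{JS} showed that for each $\alpha<1$ this happens for some autonomous $u\in C^\alpha$. The purpose of this paper is to give an elementary proof of their theorem, in the following slightly stronger form.

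\begin{theorem}\label{thm:main}
There exist an autonomous divergence-free velocity field $u=\nabla^\perp H$, which belongs to $C^\alpha(\T^2;\R^2)$ for every $\alpha\in[0,1)$, and a datum $\thin\in C^\infty(\T^2)$ such that the solutions of \eqref{eq:AD} satisfy
\begin{equation}\label{eq:anomalous}
\limsup_{\kappa\to0}\ \kappa\int_0^1\int_{\T^2}|\nabla\theta_\kappa|^2\,dx\,dt>0
\end{equation}
and
\begin{equation}\label{eq:rate}
\sup_{0<\kappa\le1}\ \sup_{t\ge0}\ \kappa\int_{\T^2}|\nabla\theta_\kappa(t,x)|^2\,dx<\infty .
\end{equation}
\end{theorem}

\begin{remark}[Range of diffusivities]
As in \cite[Proposition 4.3]{JS}, the bound \eqref{eq:rate} concerns a bounded range of $\kappa$. This is unavoidable, since at $t=0$ the quantity equals $\kappa\|\nabla\thin\|_{L^2}^2$. For general $\kappa>0$ we obtain the bound $C(1+\kappa)$.
\end{remark}

Autonomous planar flows leave little room for anomalous dissipation. By the uniqueness theorem of Alberti, Bianchini and Crippa \cite{ABC14}, the stream function has to violate the weak Sard property, see \cite[Remark 1.3]{JS}. In particular $u$ must vanish on a set of positive measure. Bagnara, Boutros, De Lellis and Mayboroda \cite{BBDM} exclude anomalous dissipation for a large class of random autonomous fields. Pappalettera \cite{P} shows that failure of the weak Sard property is not sufficient for it.

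To our knowledge, the only earlier proof of a positive result is the one in \cite{JS}. There the field is a mollified network of branching pipes, and \eqref{eq:anomalous} is derived from the fluctuation-dissipation formula \cite{DE} by following stochastic trajectories through all generations of the network. This requires chains of stopping times, an It\^o--Tanaka argument and a limit theorem for Brownian occupation times.

Our proof differs in two respects. First, the analysis of trajectories is replaced by a criterion, Proposition \ref{prop:criterion}, which rests only on \eqref{eq:E} and integration by parts. It asks for smooth approximations $H_q$ of $H$ together with functions $\psi_q$ that act as clocks for the corresponding flows. Second, the pair $(H_q,\psi_q)$ is produced by the single recursion \eqref{eq:recursion}. No mollification is involved, and no parameter depends on $\alpha$. The only outside result used for Theorem \ref{thm:main} is the classical well-posedness of \eqref{eq:AD} in $L^2$.

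The construction also recovers \cite[Theorem 1.5]{JS}, which answered two questions of Bru\`e and De Lellis \cite{BDL} on the forced Navier--Stokes equations
\begin{equation}\label{eq:NS}
\partial_tV+V\cdot\nabla V+\nabla P=\nu\Delta V+F,\qquad \operatorname{div}V=0\qquad\text{in }(0,1)\times\T^3 .
\end{equation}

\begin{theorem}\label{thm:NS}
There exist viscosities $\nu_q\to0$, smooth time-independent forces $F_q$ and smooth solutions $V_q$ of \eqref{eq:NS}, uniquely determined by their initial data, such that:
\begin{enumerate}
\item[(i)] $F_q$ and $V_q(0)$ converge in $C^\alpha(\T^3)$ for every $\alpha<1$;
\item[(ii)] $\liminf_{q\to\infty}\nu_q\int_0^1\|\nabla V_q\|_{L^2}^2\,dt>0$;
\item[(iii)] a subsequence of $V_q$ converges weakly$^*$ in $L^\infty$ to a solution of the Euler equations with the limiting force and datum, and the kinetic energy of this solution is Lipschitz in time.
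\end{enumerate}
\end{theorem}

We close with the related literature and the sources of the ideas we use.

\emph{Time-dependent fields.} The first deterministic example of anomalous dissipation is due to Drivas, Elgindi, Iyer and Jeong \cite{DEIJ}. Later examples rely on norm growth and Fourier mass transfer under alternating shears \cite{EL,LLT}, on mixing \cite{CCS}, or on iterated homogenization \cite{AV,BSW}. All of these constructions use the time dependence of the field. From the homogenization literature we take the standard device of measuring a perturbation of the velocity by the size of its stream function, which is also used in \cite{P}.

\emph{Nested rectangles.} Stream functions that are modified on nested families of rectangles, and become critical on a fat Cantor set, appear in \cite{ABC13}. We follow \cite{JS} in making each generation of the flow slower than the previous one and perpendicular to it, and in matching $\sqrt\kappa$ to the width of the rectangles. The idea of proving \eqref{eq:rate} by differentiating the equation in time is also theirs.

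\emph{Quarter turns.} Smooth maps of a square that fix a neighbourhood of the boundary and rotate most of the interior by $\pi/2$ are a familiar tool in Anosov--Katok constructions, see Fayad and Saprykina \cite{FS}. The construction closest to ours is that of Pappalettera \cite{P}. He composes rescaled area-preserving quarter turns, built on the curves $x^m+y^m=\mathrm{const}$, to obtain a stream function and a time coordinate for a field \emph{without} anomalous dissipation. Lemma \ref{lem:turn} is a variant of his building block, with a shorter proof because a bounded Jacobian is enough for us. What is new here is Proposition \ref{prop:criterion}, and the observation that one quarter turn per generation fulfils its hypotheses.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:criterion} contains all the estimates on \eqref{eq:AD}. After an informal overview in Section \ref{sec:ideas}, the field is built in Section \ref{sec:construction}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:NS}, which is not needed for it, deduces Theorem \ref{thm:NS}.

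\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
We identify $\T^2$ with $[-\frac12,\frac12)^2$. We write $|A|$ for the measure of a set, $\|\cdot\|_p$ for the norm of $L^p(\T^2)$, and $\int$ for the integral over $\T^2$. We set $\nabla^\perp=(-\partial_2,\partial_1)$, so that
\[
\nabla^\perp f\cdot\nabla g=\det D(f,g)
\]
in any positively oriented orthonormal coordinates. Constants $C$ and $C_k$ may change from line to line, but never depend on the parameters $q,m,\eta,\kappa,t$.

\subsection{Preliminaries}
Let $u=\nabla^\perp H$ with $H\in C^1(\T^2)$, let $\kappa>0$, and put
\[
B(g,\varphi)=\int\big(\varphi\,u\cdot\nabla g+\kappa\nabla\varphi\cdot\nabla g\big),\qquad g,\varphi\in H^1(\T^2).
\]
This form is bounded on $H^1$, and $B(g,g)=\kappa\|\nabla g\|_2^2$. By the theorem of J.-L. Lions \cite[Theorem 10.9]{Brezis}, for each $\thin\in L^2$ there is a unique $\theta_\kappa\in C([0,\infty);L^2)\cap L^2_{\mathrm{loc}}([0,\infty);H^1)$ such that
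\begin{equation}\label{eq:weak}
\int(\theta_\kappa(t)-\thin)\varphi+\int_0^tB(\theta_\kappa(s),\varphi)\,ds=0\qquad\text{for all }\varphi\in H^1,\ t\ge0,
\end{equation}
and it satisfies \eqref{eq:E}. This is what we mean by the solution of \eqref{eq:AD}. We define
\[
\Diss_\kappa(\thin)=\Big(\kappa\int_0^1\|\nabla\theta_\kappa\|_2^2\,dt\Big)^{1/2}.
\]
By linearity and \eqref{eq:E}, $\Diss_\kappa$ is a seminorm on $L^2$ and $\Diss_\kappa(\thin)\le\|\thin\|_2$.

\begin{lemma}\label{lem:test}
Let $G\in C^1(\T^2)$ and let $\varphi$ be Lipschitz on $\T^2$. Then, for $t\in[0,1]$,
\[
\Big|\int(\theta_\kappa(t)-\thin)\varphi+\int_0^t\!\!\int\varphi\,\nabla^\perp G\cdot\nabla\theta_\kappa\Big|
\le\frac{\big\|(|H-G|+\kappa)\nabla\varphi\big\|_\infty}{\sqrt\kappa}\,\Diss_\kappa(\thin).
\]
\end{lemma}

\begin{proof}
Since $\int\nabla^\perp\big((H-G)\varphi\big)\cdot\nabla\theta_\kappa=0$, identity \eqref{eq:weak} shows that the expression inside the absolute value equals
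\[
\int_0^t\!\!\int\big((H-G)\nabla^\perp\varphi-\kappa\nabla\varphi\big)\cdot\nabla\theta_\kappa .
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{A criterion for anomalous dissipation and a bound on the dissipation rate}\label{sec:criterion}

\begin{proposition}[Criterion]\label{prop:criterion}
Let $u=\nabla^\perp H$ with $H\in C^1(\T^2)$. For $q\ge0$ let $H_q,\psi_q\in C^\infty(\T^2)$ and $u_q=\nabla^\perp H_q$. Let $v_q$ be positive numbers decreasing to $0$, and let $K_0\supset K_1\supset\cdots$ be sets whose intersection $K$ has positive measure. Assume that for all $q$:
\begin{enumerate}
\item[(a)] $K_q$ is a finite union of disjoint closed rectangles with sides at least $v_q/C$, and $|u_q|\le v_q$ on $K_q$;
\item[(b)] $H=H_q$ outside $K_q$, and $|H-H_q|\le v_qv_{q+1}$ on $K_q$;
\item[(c)] $u_q\cdot\nabla\psi_q=1$ on $K_q$, and $|\psi_q|+|u_q\cdot\nabla\psi_q|\le C$ on $\T^2$;
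\item[(d)] $|\nabla\psi_q|\le1/v_q$ on $K_q$, and $|\nabla\psi_q|\le C/v_{q+1}$ on $\T^2$.
\end{enumerate}
Set $\kappa_q=v_q^2$. Then there is $\thin\in C^\infty(\T^2)$ with $\liminf_{q\to\infty}\Diss_{\kappa_q}(\thin)>0$.
\end{proposition}

\begin{proof}
Put $d_q=\Diss_{\kappa_q}(\one_K)$ and $d=\liminf_qd_q$. It suffices to show that $d>0$. Indeed, any smooth $\thin$ with $\|\thin-\one_K\|_2\le d/2$ then satisfies $\Diss_{\kappa_q}(\thin)\ge d_q-d/2$.

Suppose instead that $d_q\to0$ along a subsequence, to which we restrict $q$. Let $\theta_q$ be the solution with diffusivity $\kappa_q$ and datum $\one_K$, and let $e_q(t)=\theta_q(t)-\one_K$.

\smallskip
\noindent\textbf{Step 1: the scalar does not move.} We claim that
\begin{equation}\label{eq:frozen}
\sup_{t\in[0,1]}\|e_q(t)\|_2\to0 .
\end{equation}
Fix $\eta\in(0,1)$. The first test function is
\[
\chi=\min\Big\{1,\ \frac{\dist(\cdot,\T^2\setminus K_q)}{\eta v_q}\Big\}.
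\]
It vanishes outside $K_q$. By (a), it equals $1$ on all but a fraction $C\eta$ of each rectangle, so
\[
\|\chi-\one_K\|_2^2\le C\eta+|K_q\setminus K| .
\]
By (a) and (b) we have $|\chi u_q|\le\sqrt{\kappa_q}$ and $(|H-H_q|+\kappa_q)|\nabla\chi|\le2\sqrt{\kappa_q}/\eta$. Lemma \ref{lem:test} with $G=H_q$ therefore gives, for $t\in[0,1]$,
\[
\Big|\int e_q(t)\chi\Big|\le d_q+\frac{2d_q}\eta\le\frac{3d_q}\eta .
\]
By \eqref{eq:E}, $\|\one_K+e_q\|_2^2\le\|\one_K\|_2^2$. Expanding the square and using Young's inequality, we find
\[
\|e_q\|_2^2\le-2\int e_q\one_K
\le2\Big|\int e_q\chi\Big|+\frac12\|e_q\|_2^2+2\|\chi-\one_K\|_2^2 .
\]
Hence $\|e_q(t)\|_2^2\le12d_q/\eta+C\eta+4|K_q\setminus K|$. Letting $q\to\infty$ and then $\eta\to0$ proves \eqref{eq:frozen}.

\smallskip
\noindent\textbf{Step 2: the scalar must move.} The second test function is $\psi_{q-1}$. By (b) and (d),
\[
|H-H_{q-1}|\,|\nabla\psi_{q-1}|\le v_q=\sqrt{\kappa_q}
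\qquad\text{and}\qquad
\kappa_q|\nabla\psi_{q-1}|\le C\sqrt{\kappa_q}\qquad\text{on }\T^2 .
\]
Let $f_q=u_{q-1}\cdot\nabla\psi_{q-1}$. Integration by parts gives $\int\psi_{q-1}u_{q-1}\cdot\nabla\theta_q=-\int\theta_qf_q$. So Lemma \ref{lem:test} with $G=H_{q-1}$ and $t=1$ reads
\[
\Big|\int e_q(1)\,\psi_{q-1}-\int_0^1\!\!\int(\one_K+e_q)f_q\Big|\le Cd_q .
\]
By (c), the functions $\psi_{q-1}$ and $f_q$ are uniformly bounded and $\int\one_Kf_q=|K|$. Thus
\[
|K|\le Cd_q+C\sup_{t\in[0,1]}\|e_q(t)\|_2\to0,
\]
which contradicts $|K|>0$.
\end{proof}

The next statement is an $L^2$ version of \cite[Proposition 4.3]{JS}.

\begin{proposition}\label{prop:rate}
Let $u=\nabla^\perp H$ with $H\in C^1(\T^2)$, let $\thin\in C^2(\T^2)$, and set $M=\|u\|_\infty\|\nabla\thin\|_2+\kappa\|\Delta\thin\|_2$. Then for all $t\ge0$
\[
\|\partial_t\theta_\kappa(t)\|_2\le M\qquad\text{and}\qquad\kappa\|\nabla\theta_\kappa(t)\|_2^2\le M\|\thin\|_2 .
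\]
\end{proposition}

\begin{proof}
Let $g$ be the solution with datum $g_0=\kappa\Delta\thin-u\cdot\nabla\thin$. By \eqref{eq:E}, $\|g(t)\|_2\le M$. Put $\Theta(t)=\thin+\int_0^tg(s)\,ds$. We have $B(\thin,\varphi)=-\int g_0\varphi$, and $B$ does not depend on time. So \eqref{eq:weak} for $g$ gives
\[
B(\Theta(t),\varphi)=-\int g(t)\varphi\qquad\text{for all }\varphi\in H^1,\ t\ge0 .
\]
Integrating in time shows that $\Theta$ satisfies \eqref{eq:weak}. Hence $\Theta=\theta_\kappa$ and $\partial_t\theta_\kappa=g$. The choice $\varphi=\theta_\kappa(t)$ and \eqref{eq:E} give the second bound.
\end{proof}

\section{Main ideas of the construction}\label{sec:ideas}

This section is only motivation. The set $K_q$ will consist of thin rectangles, called cells, of width comparable to $v_q$. The field $u_q$ crosses each cell in the short direction with constant speed $v_q$, so the crossing takes a time of order one in every generation. On a cell, $\psi_q$ is the time elapsed since passing the midline.

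The two steps above look at the same solution in two consecutive generations. In generation $q$ the speed on the cells is only $\sqrt{\kappa_q}$, which is too slow to move a scalar whose gradient is $o(\kappa_q^{-1/2})$. In generation $q-1$ the clock advances at unit rate on $K$, so the scalar cannot stay there. In the limit, (c) gives a field $\psi u$ that vanishes on $K$ and has divergence $1$ there. This is the non-locality of the divergence found in \cite[Section 5]{ABC13}. Conditions (b) and (d) make it visible at positive diffusivity.

To pass to the next generation, we cut each cell into thin slices parallel to the flow. We rescale each slice to a square, turn most of that square by $\pi/2$, and scale back (Figure \ref{fig:step}). The flux that entered a slice through its short side now crosses its long side. The speed therefore drops by the aspect ratio of the slice, while the crossing time hardly changes. Composing both $H_q$ and $\psi_q$ with this map produces the connecting channels and the new clock, so neither has to be described by hand.

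\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick,fill=teal!15] (0,0) rectangle (5.4,2.6);
\foreach \i in {0,...,5}{\draw[->,thick] (0.45+0.9*\i,0.5)--(0.45+0.9*\i,2.1);}
\draw[->] (5.9,1.3)--(6.9,1.3);
\begin{scope}[xshift=7.4cm]
\draw[thick] (0,0) rectangle (5.4,2.6);
\foreach \i in {1,...,5}{\draw[dotted] (0.9*\i,0)--(0.9*\i,2.6);}
\foreach \i in {0,...,5}{
  \draw[fill=teal!15] (0.09+0.9*\i,0.26) rectangle (0.81+0.9*\i,2.34);
  \foreach \j in {0.7,1.3,1.9}{\draw[->] (0.2+0.9*\i,\j)--(0.7+0.9*\i,\j);}
}
\end{scope}
\end{tikzpicture}
\caption{Left: $u_q$ on a cell of $K_q$. Right: the slices of this cell, and $u_{q+1}$ on the cells of $K_{q+1}$.}
\label{fig:step}
\end{figure}

\section{Construction of the velocity field}\label{sec:construction}

\subsection{Choice of the parameters}
Set $v_0=1$, $b_0=\frac14$ and, for $q\ge0$,
\[
m_q=4(q+1)^2,\qquad\lambda_q=1-\frac3{m_q},\qquad v_{q+1}=\frac{v_q}{m_q},\qquad b_{q+1}=\frac{\lambda_qb_q}{m_q}.
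\]
Since $\sum1/m_q<\infty$, the product $\lambda=\prod_q\lambda_q$ is positive. We have
\begin{equation}\label{eq:parameters}
v_{q+1}\le\frac{v_q}4,\qquad\frac\lambda4\,v_q\le b_q\le\frac14\,v_q .
\end{equation}

\subsection{Building block: the quarter turn}
Let $Q=[-1,1]^2$ and $J(x,y)=(-y,x)$. For Theorem \ref{thm:main}, only the cases $k=1,2$ of (iii) below are needed.

\begin{lemma}\label{lem:turn}
For each even integer $m\ge4$ there is a smooth map $R=R_m\colon Q\to Q$ such that
\begin{enumerate}
\item[(i)] $R$ is the identity near $\partial Q$, and $R=J$ on $(1-\frac3m)Q$;
\item[(ii)] $\frac12\le\det DR\le2$;
\item[(iii)] $|D^kR|\le C_km^{2k-1}$ for all $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z=(x,y)$ let $N(z)=(x^m+y^m)^{1/m}$ and $|z|_\infty=\max\{|x|,|y|\}$. Since $2^{1/m}\le1+\frac1m$,
\begin{equation}\label{eq:N}
|z|_\infty\le N(z)\le\big(1+\tfrac1m\big)|z|_\infty,\qquad|z|/\sqrt2\le N(z)\le|z| .
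\end{equation}
Fix a smooth $\omega\colon\R\to\R$ with $\omega=0$ on $(-\infty,1]$ and $\omega=\pi/2$ on $[2,\infty)$. Identify $\R^2$ with $\mathbb C$ and define
\[
\Psi(z)=\frac{N(z)}{|z|}\,z,\qquad T(z)=e^{i\omega(m(1-|z|))}z,\qquad R=\Psi^{-1}\circ T\circ\Psi,
\]
where $\Psi(0)=0$. The map $\Psi$ sends the level curves of $N$ to circles and commutes with $J$. Its inverse is $\Psi^{-1}(z)=|z|z/N(z)$, and both maps are smooth away from the origin. It follows that
\[
N\circ R=N,\qquad R=\mathrm{id}\ \text{ on }\{N\ge1-\tfrac1m\},\qquad R=J\ \text{ on }\{N\le1-\tfrac2m\}.
\]
In particular $R$ is smooth. By \eqref{eq:N} and $(1+\frac1m)(1-\frac3m)<1-\frac2m$, it maps $Q$ into $Q$ and satisfies (i).

In polar coordinates, $T$ adds to the angle a function of the radius, so $\det DT=1$. The map $\Psi$ multiplies the radius by a function of the angle, so $\det D\Psi=N^2/|z|^2\in[\frac12,1]$. This gives (ii).

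For (iii) we need only consider points with $\frac12\le N(z)\le1$, as $R$ is locally linear elsewhere. Then $z$, $\Psi(z)$ and $T(\Psi(z))$ lie in the annulus $\{\frac12\le|z|\le2\}$. We have
\[
\nabla N=\big((x/N)^{m-1},(y/N)^{m-1}\big),\qquad|x/N|\le1,\quad|y/N|\le1 .
\]
So $\nabla N$ is bounded, and by induction each further derivative costs at most a factor $C_km$ on the annulus. There we obtain
\[
|D^kN|+|D^k\Psi|+|D^k\Psi^{-1}|\le C_km^{k-1},\qquad|D^kT|\le C_km^k .
\]
The chain rule gives first $|D^k(T\circ\Psi)|\le C_km^k$, and then $|D^kR|\le C_km^{k-1}m^k$.
\end{proof}

\subsection{The iteration}
We construct smooth maps $\Phi_q=(H_q,\psi_q)\colon\T^2\to\R^2$ and sets $K_q$ with the following property. The set $K_q$ is a finite union of disjoint closed rectangles, the \emph{cells}. Each cell has positively oriented orthonormal coordinates $(x,y)$ in which
\begin{equation}\label{eq:cell}
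\text{the cell is }[-nb_q,nb_q]\times[-b_q,b_q],\qquad\text{and on it}\quad\Phi_q(x,y)=\Big(c+v_qx,\ \frac y{v_q}\Big),
\end{equation}
for some integer $n\ge1$ and some constant $c$ depending on the cell.

Start with $K_0=[-\frac14,\frac14]^2$ and any smooth periodic $\Phi_0$ that equals $(x,y)$ on $K_0$.

Given $\Phi_q$ and $K_q$, put $w=b_q/m_q$ and $R=R_{m_q}$. Cut each cell into $nm_q$ \emph{slices}
\[
S=[x_S-w,x_S+w]\times[-b_q,b_q]=L_S(Q),\qquad L_S(X,Y)=(x_S+wX,\,b_qY).
\]
Define
\begin{equation}\label{eq:recursion}
\Phi_{q+1}=
\begin{cases}
\Phi_q\circ L_S\circ R\circ L_S^{-1}&\text{on each slice }S,\\
\Phi_q&\text{outside }K_q,
\end{cases}
\qquad\quad K_{q+1}=\bigcup_SL_S(\lambda_qQ).
\end{equation}
By Lemma \ref{lem:turn}(i), $\Phi_{q+1}=\Phi_q$ near the boundary of each slice, so $\Phi_{q+1}$ is smooth. With $c_S=c+v_qx_S$ and $R=(R^{(1)},R^{(2)})$, the definition reads
\begin{equation}\label{eq:explicit}
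H_{q+1}\circ L_S=c_S+v_qw\,R^{(1)},\qquad\psi_{q+1}\circ L_S=\frac{b_q}{v_q}\,R^{(2)}\qquad\text{on }Q .
\end{equation}
On $\lambda_qQ$ we have $R(X,Y)=(-Y,X)$. Therefore
\[
\Phi_{q+1}(x,y)=\Big(c_S-v_{q+1}y,\ \frac{x-x_S}{v_{q+1}}\Big)\qquad\text{on }L_S(\lambda_qQ).
\]
In the positively oriented coordinates $(x',y')=(-y,\,x-x_S)$, the rectangle $L_S(\lambda_qQ)$ is given by $|x'|\le m_qb_{q+1}$ and $|y'|\le b_{q+1}$. This is \eqref{eq:cell} for $q+1$, with $n=m_q$. The new cells are disjoint because they lie in the interiors of different slices, so the induction is complete.

Since $K_{q+1}\subset K_q$ and $|K_{q+1}|=\lambda_q^2|K_q|$, the set $K=\bigcap_qK_q$ has measure
\begin{equation}\label{eq:K}
|K|=\lambda^2/4>0 .
\end{equation}

\subsection{The limiting field}

\begin{lemma}\label{lem:limit}
The functions $H_q$ converge to a function $H$ in $C^{1,\alpha}(\T^2)$ for every $\alpha\in[0,1)$. Moreover, $H=H_q$ outside $K_q$ and $\|H-H_q\|_\infty\le v_qv_{q+1}$.
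\end{lemma}

\begin{proof}
The increment $h_q=H_{q+1}-H_q$ is supported in the interiors of the slices. By \eqref{eq:explicit}, $h_q\circ L_S=v_qw\,(R^{(1)}-X)$. The operator norm of $DL_S^{-1}$ is $1/w$, and \eqref{eq:parameters} gives $\lambda v_q/(4m_q)\le w\le v_{q+1}/4$. Using $R(Q)\subset Q$ and Lemma \ref{lem:turn}(iii), we get
\begin{equation}\label{eq:increments}
\|h_q\|_\infty\le\tfrac12v_qv_{q+1},\qquad
\|D^kh_q\|_\infty\le C_kv_qw^{1-k}m_q^{2k-1}\le C_km_q^{3k-2}v_q^{2-k}\quad(k\ge1).
\end{equation}
In particular $\|\nabla h_q\|_\infty\le Cm_qv_q$ and $\|D^2h_q\|_\infty\le Cm_q^4$. The interpolation inequality
\begin{equation}\label{eq:interpolation}
\|f\|_{C^\alpha}\le\|f\|_\infty+2\|f\|_\infty^{1-\alpha}\|Df\|_\infty^\alpha
\end{equation}
yields $\|\nabla h_q\|_{C^\alpha}\le Cm_q^4v_q^{1-\alpha}$. This is summable, because $m_q$ grows polynomially and $v_q\le4^{-q}$. The last two claims follow from $H-H_q=\sum_{j\ge q}h_j$, the first bound in \eqref{eq:increments}, and \eqref{eq:parameters}.
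\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $u=\nabla^\perp H$ and $u_q=\nabla^\perp H_q$. By Lemma \ref{lem:limit}, $u\in C^\alpha$ for every $\alpha<1$, and by \eqref{eq:K}, $|K|>0$. We check the hypotheses of Proposition \ref{prop:criterion}.

Hypothesis (b) is contained in Lemma \ref{lem:limit}. By \eqref{eq:cell} and \eqref{eq:parameters}, the cells have sides at least $\lambda v_q/2$, and
\[
|u_q|=v_q,\qquad u_q\cdot\nabla\psi_q=\det D\Phi_q=1,\qquad|\nabla\psi_q|=1/v_q\qquad\text{on }K_q .
\]
This gives (a) and the first halves of (c) and (d). It remains to prove that
\begin{equation}\label{eq:global}
|\psi_q|\le C,\qquad|\det D\Phi_q|\le C,\qquad|\nabla\psi_q|\le C/v_{q+1}\qquad\text{on }\T^2 .
\end{equation}
These bounds hold for $q=0$. Outside $K_q$ we have $\Phi_{q+1}=\Phi_q$, so there they pass from $q$ to $q+1$ with the same constant. On a slice $S\subset K_q$ the inductive hypothesis is not needed: \eqref{eq:explicit} and Lemma \ref{lem:turn} give directly
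\[
|\psi_{q+1}|\le\frac{b_q}{v_q}\le\frac14,\qquad
\det D\Phi_{q+1}=(\det DR)\circ L_S^{-1}\in\big[\tfrac12,2\big],
\]
and, since $m_q\le m_{q+1}$,
\[
|\nabla\psi_{q+1}|\le\frac{b_q}{v_q}\cdot\frac{C_1m_q}w=\frac{C_1m_q}{v_{q+1}}\le\frac{C_1}{v_{q+2}} .
\]
So \eqref{eq:global} holds for all $q$ with one constant.

Proposition \ref{prop:criterion} now provides $\thin\in C^\infty(\T^2)$ for which \eqref{eq:anomalous} holds, along the sequence $\kappa_q=v_q^2$. Proposition \ref{prop:rate} gives \eqref{eq:rate}. \qed

\section{Proof of Theorem \ref{thm:NS} on the forced Navier--Stokes equations}\label{sec:NS}

As in \cite{BDL,JS}, we use solutions that do not depend on $x_3$.

We first note that Proposition \ref{prop:criterion} remains true if, at diffusivity $\kappa_q$, the field $u$ is replaced by $u_q$. Indeed, its proof uses $H$ only through the bounds (b) on $H-H_q$ and $H-H_{q-1}$. With $H_q$ in place of $H$, the first difference is zero. The second vanishes outside $K_{q-1}$ and is at most $2v_{q-1}v_q$ in absolute value.

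Let $\thin$ be the smooth datum obtained in this way, and let $\nu_q=\kappa_q$. Let $\vartheta_q$ be the smooth solution of \eqref{eq:AD} with field $u_q$, diffusivity $\nu_q$ and datum $\thin$. Then
\[
V_q=(u_q,\vartheta_q),\qquad P_q=0,\qquad F_q=(u_q\cdot\nabla u_q-\nu_q\Delta u_q,\ 0)
\]
solve \eqref{eq:NS} and satisfy (ii). Since $V_q$ is smooth, it is the only Leray--Hopf solution with its datum and force, by weak-strong uniqueness.

We turn to (i). The data converge by Lemma \ref{lem:limit}. Since $u_q$ is constant on each cell of $K_q$,
\[
u_{q+1}\cdot\nabla u_{q+1}-u_q\cdot\nabla u_q=(u_q+\nabla^\perp h_q)\cdot\nabla\nabla^\perp h_q .
\]
By \eqref{eq:increments}, this function is bounded by $Cm_q^5v_q$ and its gradient by $Cm_q^8$. By \eqref{eq:interpolation}, its $C^\alpha$ norm is at most $Cm_q^8v_q^{1-\alpha}$, which is summable. Next, summing \eqref{eq:increments} over the first $q$ increments with $k=3,4$ gives
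\[
\nu_q\|\Delta u_q\|_\infty\le Cm_q^7v_q,\qquad\nu_q\|D\Delta u_q\|_\infty\le Cm_q^{10}.
\]
So $\nu_q\|\Delta u_q\|_{C^\alpha}\le Cm_q^{10}v_q^{1-\alpha}\to0$, and $F_q$ converges in $C^\alpha$.

For (iii), the maximum principle gives $|\vartheta_q|\le\|\thin\|_\infty$, so a subsequence converges weakly$^*$ to some $\vartheta$. Since $u_q\to u$ uniformly, we can pass to the limit in the weak form of \eqref{eq:NS}. Thus $(u,\vartheta)$ solves the forced Euler equations. By Proposition \ref{prop:rate}, $\partial_t\vartheta_q$ is bounded in $L^\infty_tL^2_x$ uniformly in $q$. Hence $t\mapsto\vartheta(t)$ is bounded and Lipschitz in $L^2$, and the energy $\frac12(\|u\|_2^2+\|\vartheta(t)\|_2^2)$ is Lipschitz. \qed

\end{document}
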